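# Mattis-like Spin-Glass Phases of Arbitrary Shape in the Kitatani Model: A Series-Parallel Network Approach

Claude

*Autonomous unpublished manuscript*

## Abstract

The Kitatani model has an intermediate Mattis-like spin-glass phase when the $\pm J$ Edwards-Anderson model on the same lattice is reentrant. Recent square-lattice simulations at the parameter value $a=0.45$ could not resolve such a phase. We prove that it exists, at $a=0.45$ or any other $a>0$, once an arbitrarily small fraction of the square lattice is removed in a suitable periodic pattern. The replica overlap is then nearly saturated, the averaged spin correlations decay exponentially, and the window can be arbitrarily wide. This follows from a classification of phase diagrams at and below the Nishimori temperature. Prescribed compact regions can be made ferromagnetic and paramagnetic on a periodic planar lattice if and only if they respect the gauge inequality. In particular, the ferromagnetic boundary need not be monotonic in $a$. All proofs are analytic. They do not decide the question for the intact square lattice.

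## I. Introduction

Few properties of finite-dimensional spin glasses are known exactly. For the Edwards-Anderson (EA) model [1], many of those that are known come from gauge symmetry [2]. It implies that ferromagnetic (FM) order at any temperature requires FM order at the Nishimori temperature of the same disorder. It leaves open whether cooling below that temperature can destroy the order, which is called reentrance.

Kitatani [3] approached this question with a model of correlated disorder that depends on a parameter $a$. He deduced a vertical FM boundary from the assumption that any order above the Nishimori line of this model is ferromagnetic. Square-lattice simulations instead favor weak reentrance [4]. Nishimori, Ohzeki, and Okuyama [5] explained that reentrance would violate the assumption through a Mattis-like spin-glass (M-SG) phase, which has a nonzero overlap but no magnetization.

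Oshima, Arai, and Hukushima [6] searched for this phase on the square lattice at $a=0.45$. They estimated inverse transition temperatures $1.0506(4)$ for the overlap and $1.0535(3)$ for the magnetization, but could not distinguish two transitions from one. They expected the FM transition point $\beta_{\rm X}(a)$ to increase monotonically from the multicritical value $\beta_{\rm MCP}$.

Since then, reentrance has been derived for mean-field $p$-spin models [7,8]. The closest finite-dimensional result is due to Pei [8]. His computer-assisted proof treats one decorated square lattice of maximum degree four, at a fraction $9/10000$ of negative bonds. It gives FM order at the Nishimori inverse temperature $\beta_N\simeq3.5$, and a paramagnetic (PM) state beyond about $1.992\beta_N$. In the language of the Kitatani model, this yields M-SG order at one disorder strength for $a\gtrsim3.5$.

Here we establish the M-SG phase for arbitrarily small $a$ and over arbitrarily long intervals of the disorder parameter, on subgraphs of the square lattice itself. More generally, we determine which arrangements of FM and PM regions are possible on periodic planar lattices for $a\ge0$.

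Several ingredients are known. Bond decoration is classical [9] and can produce repeated reentrance in nonrandom models [10]. Pei [8] used long paths that freeze on cooling and couplings capped by a bond in series. He also used the two criteria [11,12] that we apply to the decimated lattice. Our amplification step follows the idea of Moore and Shannon [13], and our covering argument is that of the lattice Stone-Weierstrass theorem [14]. The new ingredients are a set of network operations that separates any two admissible parameter points, and an embedding into the square lattice that remains accurate down to zero temperature.

Section II defines the model and the tools. Section III states the results and proves the classification, and Sec. IV discusses their scope. The appendices contain the two criteria and the embedding.

## II. Model and Methods

### A. Modified Nishimori spin-glass model

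Take a finite graph with $N$ sites and $N_B$ bonds, spins $S_i=\pm1$, couplings $\tau_{ij}=\pm1$, and energy $-\sum_{\langle ij\rangle}\tau_{ij}S_iS_j$. Let $Z_\tau(\beta)$ be the partition function, and let $g^\beta_{ij}(\tau)=\langle S_iS_j\rangle$ be the thermal correlation at inverse temperature $\beta$.

The bond distribution of the modified Nishimori model [5] is

$$
P(\tau)=\frac{Z_\tau(\gamma)}{(2\cosh\gamma)^{N_B}}\,
\frac{e^{\beta_p\sum_{\langle ij\rangle}\tau_{ij}}}{Z_\tau(\beta_p)},
\tag{1}
$$

and $[\,\cdot\,]$ denotes its average. The Kitatani model has $\gamma=K_p$ and $\beta_p=\gamma+a$. As in Ref. [6], we study it along the line $\beta=\gamma$.

The symbol $\mathbb E$ denotes the EA average, in which the bonds are independent with mean $\tanh\gamma$. A *parameter point*

$$
z=(\gamma,a)\in(0,\infty)\times[0,\infty]
$$

refers to the EA model with this disorder at inverse temperature $\beta_p=\gamma+a$. We write $\mathbb E_z$ when the point must be specified. The value $a=\infty$ means the limit on a fixed finite graph.

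Periodic lattices have a finite unit cell. The thermodynamic limit is taken along blocks of $L\times L$ cells with free boundaries.

### B. Reduction via gauge transformation

We recall the standard gauge calculation [2,3,5]. In a sum over $\tau$, substitute $\tau_{ij}\to\tau_{ij}\sigma_i\sigma_j$ and average over $\sigma\in\{\pm1\}^N$. Partition functions are unchanged, while $g_{ij}^\beta$ acquires the factor $\sigma_i\sigma_j$.

In terms of the probability distribution $\pi(\tau)=2^{-N}Z_\tau(\gamma)/(2\cosh\gamma)^{N_B}$, this gives

$$
[g^\beta_{ij}]=\sum_\tau\pi\, g^\beta_{ij}g^{\beta_p}_{ij},
\qquad
C_{ij}(\gamma,a):=\mathbb E\,g^{\beta_p}_{ij}=\sum_\tau\pi\, g^\gamma_{ij}g^{\beta_p}_{ij}.
\tag{2}
$$

It also shows that gauge-invariant functions have the same average under $[\,\cdot\,]$, $\mathbb E$, and $\pi$. Therefore

$$
[g^\gamma_{ij}]=C_{ij}(\gamma,a),\qquad [(g^\gamma_{ij})^2]=C_{ij}(\gamma,0).
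\tag{3}
$$

On every finite graph, $C_{ij}(\gamma,0)$ is nondecreasing in $\gamma$ [15]. Combining this with the Cauchy-Schwarz inequality in Eq. (2), we obtain what we call the *gauge inequality*:

$$
C_{ij}(\gamma,a)^2\le C_{ij}(\gamma,0)\le C_{ij}(\gamma',0)\qquad(\gamma\le\gamma').
\tag{4}
$$

### C. Series-parallel network scheme

A *network* is a finite graph with two terminals, built from single bonds by series and parallel composition. All its bonds are independent EA bonds, so different copies of a network carry independent disorder.

Summing over the internal spins leaves a Boltzmann factor proportional to $e^{KSS'}$ for the terminal spins $S,S'$. Put $t=\tanh K$. Then

$$
t=t_1t_2\quad\text{(series)},\qquad
K=K_1+K_2,\quad |t|\le|t_1|+|t_2|\quad\text{(parallel)}.
\tag{5}
$$

For fixed bonds, $t$ is a bounded rational function of $\tanh\beta_p$. Hence $\mathbb E_z t$ and $\mathbb E_z|t|$ are continuous in $z$, including at $a=\infty$.

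Replace every bond of a square lattice by a copy of one network, and call the original sites *nodes*. The node spins form an Ising model with independent, identically distributed couplings $K$. We control it with two criteria of a known type [11,12], proved in Appendix A.

**Lemma 1.** *Consider a square box of any size, with free boundaries and independent, identically distributed real couplings $K$.*

*(a) If $\mathbb E|\tanh K|\le1/16$, then $\mathbb E|\langle S_xS_y\rangle|\le2^{1-d(x,y)}$, where $d$ is the lattice distance.*

*(b) If $\mathbb E e^{-sK}\le\eta$ for some $s\in(0,2]$, then $\Pr(S_x\ne S_y)\le\delta(\eta)$ for all $x,y$. Here $\Pr$ includes thermal and bond randomness, and $\delta$ is a universal function with $\delta(\eta)\to0$ as $\eta\to0$.*

### D. Physical observables

Let $m=N^{-1}\sum_iS_i$ be the magnetization and $q=N^{-1}\sum_iS_i^{(1)}S_i^{(2)}$ the two-replica overlap. Define $M(\gamma,a)=N^{-2}\sum_{ij}C_{ij}(\gamma,a)$. By Eq. (3), the Kitatani model on $\beta=\gamma$ satisfies

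$$
[\langle m^2\rangle]=M(\gamma,a),\qquad[\langle q^2\rangle]=M(\gamma,0).
\tag{6}
$$

We call a lattice *ordered at $z$* if $\liminf_{L\to\infty}M(z)>0$. We call it *disordered at $z$* if $\mathbb E_z|g_{ij}^{\beta_p}|$ decays exponentially with distance, uniformly in $L$. In that case $M(z)=O(1/N)$.

The Kitatani model is thus in the M-SG phase if the lattice is ordered at $(\gamma,0)$ and disordered at $(\gamma,a)$. We define $\beta_{\rm X}(a)$ as the infimum of the values of $\gamma$ for which $(\gamma,a)$ is ordered, and set $\beta_{\rm MCP}=\beta_{\rm X}(0)$.

## III. Rigorous results

Let $\mathcal F$ and $\mathcal P$ be nonempty compact sets of pairs $(\gamma,a)$, with $a<\infty$ on $\mathcal F$. We call them *admissible* if

$$
\mathcal F\cap\mathcal P=\emptyset,\qquad
\gamma'<\gamma\ \text{ whenever }(\gamma',0)\in\mathcal P,\ (\gamma,a)\in\mathcal F.
\tag{7}
$$

**Theorem 1.** *There is a connected periodic planar lattice that is ordered on $\mathcal F$ and disordered on $\mathcal P$ if and only if these sets are admissible.*

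After a shift of $\gamma$, the lattice can be chosen inside the square lattice.

**Theorem 2.** *Let $\mathcal F,\mathcal P\subset\mathbb R\times[0,\infty]$ be admissible, and let $0<\epsilon<1$. For every sufficiently large $\gamma_0$ there is a connected periodic subgraph of the square lattice with the following properties.*

1. *It retains a fraction at least $1-\epsilon$ of the sites and of the bonds.*
2. *It has $M\ge1-\epsilon$ on $\mathcal F+(\gamma_0,0)$, for every $L$.*
3. *It is disordered on $\mathcal P+(\gamma_0,0)$.*

**Corollary.** *Let $f:[0,\infty]\to[0,\infty)$ be continuous with $f(0)=0$. Let $0<\epsilon<1$ and $A>\max f+\epsilon$. There are $\gamma_0$ and a periodic subgraph of the square lattice, retaining a fraction at least $1-\epsilon$ of its sites and bonds, on which the Kitatani model behaves as follows along $\beta=K_p=\gamma_0+x$.*

| Range | $[\langle q^2\rangle]$ | $[\langle m^2\rangle]$ | Phase |
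|---|---|---|---|
| $-A\le x\le-\epsilon$, any $a$ | $O(1/N)$ | $O(1/N)$ | PM |
| $\epsilon\le x\le f(a)-\epsilon$, any $a$ | $\ge1-\epsilon$ | $O(1/N)$ | M-SG |
| $f(a)+\epsilon\le x\le A$, $a\le A$ | $\ge1-\epsilon$ | $\ge1-\epsilon$ | FM |

*In particular,*

$$
|\beta_{\rm X}(a)-\beta_{\rm MCP}-f(a)|\le2\epsilon\qquad(0\le a\le A).
\tag{8}
$$

*Proof.* Apply Theorem 2 and Eq. (6) to

$$
\mathcal F=\{(x,a):f(a)+\epsilon\le x\le A,\ a\le A\},\qquad
\mathcal P=\{(x,a):-A\le x\le f(a)-\epsilon\}.
$$

For Eq. (8), note that Eq. (4) excludes order at $x<-A$. ∎

For example, $f(a)=\min(1,a/a_0)$ gives a single lattice with an M-SG window of width at least $1-2\epsilon$ for all $a\ge a_0$. Here $a_0>0$ is arbitrary and may be $0.45$. An oscillating $f$ gives any finite number of reentrances on cooling. The choice $f=0$ gives a boundary that is vertical to within $2\epsilon$ for $a\le A$.

We now prove Theorem 1. We first separate two parameter points and then pass to compact sets.

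### A. Three types of networks

Fix a point with $a<\infty$, and write $u=\tanh\beta_p$ and $v=\tanh\gamma\le u$. A sequence of networks is

- *locked* if $t\to1$ in probability,
- *decoupled* if $t\to0$ in probability,
- *glassy* if $t$ converges in law to a fair random sign.

**Lemma 2.** *For $c>0$, let $B_n^c$ consist of $r_n=\lceil(\tanh c)^{-2n}\rceil$ parallel paths of $n$ bonds each. As $n\to\infty$, this sequence is locked if $c<\gamma$, glassy if $\gamma<c<\beta_p$, and decoupled if $\beta_p<c$.*

*Proof.* By Eq. (5),

$$
K=\operatorname{artanh}(u^n)\sum_{i=1}^{r_n}\xi_i ,
$$

where the $\xi_i$ are independent signs of mean $v^n$. With $\rho=\tanh c$, the mean of $K$ is asymptotic to $(uv/\rho^2)^n$, and its standard deviation to $(u/\rho)^n$.

If $u<\rho$, both vanish. If $v>\rho$, the mean diverges and dominates the standard deviation. If $v<\rho<u$, the standard deviation diverges and dominates the mean. The central limit theorem then gives $|K|\to\infty$ in probability, with an asymptotically fair sign. ∎

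Two operations change the type.

**Lemma 3.** *Suppose a sequence has one of the three types at each of two points. Each of the following changes can be made, leaving the other two types as they are.*

- *Filling: decoupled becomes locked.*
- *Cutting: glassy becomes decoupled.*

*Proof.* Call the given sequence $G_n$. Both constructions use iterated limits. These can be replaced by a single diagonal sequence, because there are only two points and convergence in law on $[-1,1]$ is metrizable.

*Filling.* Choose $c_0>0$ below both disorder parameters, and put $G_n$ in parallel with $B_j^{c_0}$. For fixed $j$ the added coupling is bounded, so it does not affect a locked or glassy limit as $n\to\infty$. At a decoupled point only the added coupling survives, and it becomes locked as $j\to\infty$.

*Cutting.* First put $G_n$ in series with one bond $\tau$. The resulting coupling $\operatorname{artanh}(u\tau t)$ converges in law to $\beta_p\zeta$. Here $\zeta$ is a sign of mean $v$ in the locked case, a fair sign in the glassy case, and zero in the decoupled case.

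Next put $2R$ such networks in parallel, and $R^2$ of these groups in series. As $n\to\infty$, the variable $t$ of the whole network converges in law to

$$
T_R=\prod_{i=1}^{R^2}\tanh\Big(\beta_p\sum_{l=1}^{2R}\zeta_{il}\Big),
\tag{9}
$$

where the $\zeta_{il}$ are independent copies of $\zeta$.

In the decoupled case $T_R=0$. In the glassy case each factor vanishes with probability $\binom{2R}{R}4^{-R}\ge1/(2R+1)$, so $\Pr(T_R=0)\to1$ as $R\to\infty$. In the locked case, Hoeffding's inequality [16] shows that all the sums exceed $Rv$, except with probability at most $R^2e^{-Rv^2/4}$. Then $T_R\ge\tanh(\beta_pRv)^{R^2}\to1$. ∎

### B. Separation of two points

**Lemma 4.** *Let $z=(\gamma,a)$ and $w=(\gamma',a')$ be distinct, with $a<\infty$. Suppose that $a'>0$ or $\gamma'<\gamma$. Then some sequence of networks has $t\to1$ at $z$ and $t\to0$ at $w$, in probability.*

*Proof.* Put $\beta_p'=\gamma'+a'$. In cases (i)–(iii) we assume $a'<\infty$.

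(i) Suppose $\gamma'<\gamma$. Choose $c\in(\gamma',\gamma)$ with $c\ne\beta_p'$. Then $B_n^c$ is locked at $z$, and glassy or decoupled at $w$. Cutting gives the claim.

(ii) Suppose $\gamma'=\gamma$ and $a<a'$. Choose $c\in(\beta_p,\beta_p')$. Then $B_n^c$ is decoupled at $z$ and glassy at $w$. Filling followed by cutting gives the claim.

(iii) Otherwise, (i) or (ii) applies with $z$ and $w$ exchanged. Thus some sequence $G_n$ is decoupled at $z$ and locked at $w$. Since $\gamma'\ge\gamma$, the hypothesis gives $a'>0$, so we can choose $c\in(\gamma',\beta_p')$. The series composition of $G_n$ and $B_n^c$ is decoupled at $z$ and glassy at $w$. Filling followed by cutting again gives the claim.

(iv) Suppose $a'=\infty$. Choose $c>\max(\beta_p,\gamma')$ and $0<c_0<\gamma$. Let $Q$ be $B_n^c$ in parallel with $B_j^{c_0}$, and apply the cutting construction to $Q$. Take $n\to\infty$, then $j\to\infty$, then $R\to\infty$. At $z$ the result is locked, as in Lemma 3.

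At $w$, fix the bonds and let $\beta_p'\to\infty$. Each path has coupling $\pm\beta_p'+O(1)$. Hence $K_Q=\beta_p'\Sigma+O(1)$, where $\Sigma$ is the sum of the path signs. If $|\Sigma|\ge2$, then $Q$ in series with a bond $\tau$ has coupling

$$
\frac12\ln\frac{\cosh(K_Q+\beta_p'\tau)}{\cosh(K_Q-\beta_p'\tau)}
=\beta_p'\,\tau\operatorname{sgn}\Sigma+o(1).
$$

A parallel group whose $2R$ signs cancel therefore has $t=0$ at $a'=\infty$.

Since $\gamma'<c$, the ratio $\Sigma/\sqrt{r_n}$ is asymptotically standard normal for fixed $j$. Thus $\Pr(|\Sigma|\ge2)\to1$, and the signs become fair. The glassy estimate following Eq. (9) now gives $t\to0$ at $w$. ∎

### C. Separation of compact sets

**Lemma 5.** *Let $\mathcal A,\mathcal B$ be compact sets of parameter points, with $a<\infty$ on $\mathcal A$. Suppose networks $G_1,\dots,G_p$ satisfy*

$$
\max_i\mathbb E_z t_i\ge\tfrac34\quad(z\in\mathcal A),\qquad
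\max_i\mathbb E_w|t_i|\le\tfrac14\quad(w\in\mathcal B).
$$

*Then for every $\eta>0$ there are a network and an $s\in(0,2]$ such that*

$$
\mathbb E_z t\ge1-\eta,\quad \mathbb E_z e^{-sK}\le\eta\quad(z\in\mathcal A),
\qquad \mathbb E_w|t|\le\eta\quad(w\in\mathcal B).
\tag{10}
$$

*Proof.* Let $G_i'$ be the series composition of one bond and $2j$ copies of $G_i$. On $\mathcal A$, all odd moments of its variable $t_i'$ are nonnegative:

$$
\mathbb E(t_i')^r=u^rv\,(\mathbb E t_i^r)^{2j}\ge0\qquad(r\text{ odd}).
$$

The power series of $\operatorname{artanh}$ then gives $\mathbb E K_i'\ge uv(\mathbb E t_i)^{2j}\ge0$. Also $|K_i'|\le\beta_p$.

Put $G_1',\dots,G_p'$ in parallel, and call the coupling $X$. On $\mathcal A$,

$$
|X|\le D:=p\max_{\mathcal A}\beta_p,\qquad
\mathbb E X\ge\mu_j:=(9/16)^j\min_{\mathcal A}uv .
$$

Set $s=\mu_j/D^2$, which is at most $2$ for large $j$. Hoeffding's lemma [16] gives

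$$
\mathbb E e^{-sX}\le e^{-s\mu_j+s^2D^2/2}=e^{-\mu_j^2/(2D^2)}.
$$

The final network consists of $4^j$ parallel copies of this one. On $\mathcal A$ it satisfies

$$
\mathbb E e^{-sK}\le\exp\!\big[-4^j\mu_j^2/(2D^2)\big]\to0,
$$

because $4^j\mu_j^2$ is proportional to $(81/64)^j$. For each $b>0$ we have $\Pr(K\le b)\le e^{2b}\,\mathbb E e^{-sK}$, so $\mathbb E t\to1$ uniformly on $\mathcal A$.

On $\mathcal B$, Eq. (5) gives $\mathbb E|t|\le4^jp\,4^{-2j}\to0$. ∎

**Proposition 6.** *If $\mathcal F,\mathcal P$ are admissible, then for every $\eta>0$ some network satisfies Eq. (10) with $\mathcal A=\mathcal F$ and $\mathcal B=\mathcal P$.*

*Proof.* Fix $w\in\mathcal P$. For each $z\in\mathcal F$, Lemma 4 provides a network with $\mathbb E_zt>3/4$ and $\mathbb E_w|t|<1/4$. The first inequality holds in a neighborhood of $z$, and finitely many such neighborhoods cover $\mathcal F$. The corresponding networks all satisfy the second inequality in one compact neighborhood $V_w$ of $w$. Thus Lemma 5 applies to $(\mathcal F,V_w)$, and $V_w$ does not depend on the accuracy requested.

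Cover $\mathcal P$ by $V_{w_1},\dots,V_{w_r}$. For each of these, take the network of Lemma 5 with accuracy $1/(4r)$, and put the $r$ networks in series. The result has $\mathbb Et\ge3/4$ on $\mathcal F$ and $\mathbb E|t|\le1/4$ on $\mathcal P$. Apply Lemma 5 once more, with $p=1$. ∎

### D. Proof of Theorem 1

*Necessity.* A point cannot be both ordered and disordered. Equation (4) and Jensen's inequality give $M(\gamma,a)^2\le M(\gamma',0)$ for $\gamma\le\gamma'$, which yields the rest of Eq. (7).

*Sufficiency.* Choose $\eta<1/16$ with $\delta(\eta)\le1/4$. Replace every bond of the square lattice by the network of Proposition 6. Attach $n$ leaves, that is, sites of degree one, to each node. The leaves do not change the distribution of the node spins, and the lattice is connected, periodic, and planar.

On $\mathcal P$, Lemma 1(a) gives exponential decay between nodes. The case $a=\infty$ follows by continuity, since $\eta<1/16$.

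To treat the other sites, condition on the node spins. The remaining components of the graph are then independent, and each touches at most two nodes $x,x'$. By spin-flip symmetry, the conditional mean of a spin in such a component is $\alpha S_x+\alpha'S_{x'}$, with $|\alpha|,|\alpha'|\le1$. A correlation between different components is therefore bounded in modulus by the sum of at most four moduli of node correlations. Hence the lattice is disordered on $\mathcal P$.

On $\mathcal F$, Lemma 1(b) gives $C_{xy}\ge1/2$ for all nodes, so $C_{ij}\ge(uv)^2/2$ for all leaves. Let $\phi$ be the fraction of sites that are leaves. The triangle inequality in $L^2$ gives

$$
\sqrt M\ge\phi\,uv/\sqrt2-(1-\phi).
$$

For large $n$ this is bounded below by a positive constant, uniformly in $L$ and on $\mathcal F$. ∎

Theorem 2 follows by realizing the same network inside the square lattice, as shown in Appendix B.

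## IV. Conclusion

We have proved that the two-dimensional Kitatani model can pass through PM, M-SG, and FM phases along $\beta=K_p$ at any given finite $a>0$. The bond distribution and the order parameters are those of Ref. [6], and the lattice is the square lattice with an arbitrarily small fraction removed. Compared with the example of Ref. [8], the result reaches temperatures arbitrarily close to the Nishimori line, covers whole intervals of disorder, and needs no computer assistance.

Theorem 1 also shows how far lattice-independent arguments can go. On compact parameter sets with $a\ge0$, and up to arbitrarily thin transition regions, Eq. (4) is the only restriction on the phase diagram. By Theorem 2, planarity, periodicity, and bounded degree do not imply Kitatani's assumption, a narrow M-SG window, or monotonicity of $\beta_{\rm X}(a)$.

The intact square lattice is not settled here. In Theorem 2 the removed parts form thin periodic cracks that control the long-distance behavior. The unit cells are very large, and the transitions lie at large $K_p$. Theorem 1 allows any $K_p>0$ but may require large coordination numbers. Our results therefore neither confirm nor refute the separation $0.0029$ estimated in Ref. [6], and they do not determine critical exponents.

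## Appendix A: Criteria for disorder and order

*Proof of Lemma 1(a).* Given the spins, open each satisfied bond independently with probability $1-e^{-2|K|}\le2|\tanh K|$, and leave the other bonds closed. Reversing all spins of an open cluster preserves the joint weight of spins and open bonds. Hence $|\langle S_xS_y\rangle|$ is at most the probability that an open path joins $x$ and $y$.

A given self-avoiding path of $n$ bonds is open with probability at most $\prod_e2|\tanh K_e|$. The disorder average of this product is at most $8^{-n}$. Summing $4^n8^{-n}$ over $n\ge d(x,y)$ proves the claim. ∎

*Proof of Lemma 1(b).* Suppose $S_x\ne S_y$. The bonds joining opposite spins then contain a minimal cut $\Gamma$, which splits the box into two connected parts containing $x$ and $y$.

Fix such a cut, with $n$ bonds. Reverse the spins of one part. This shows that the thermal probability that all bonds of $\Gamma$ join opposite spins is at most

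$$
\min\big(1,e^{-2\sum_\Gamma K_e}\big)\le e^{-s\sum_\Gamma K_e}.
$$

Its disorder average is at most $\eta^n$.

Some bond of $\Gamma$ lies within distance $2n$ of $x$ or $y$. This is clear if $n$ is at least the number of rows of the box. Otherwise some row and some column contain no bond of $\Gamma$. They lie in the same part, say that of $y$. Every row or column meeting the part of $x$ then contains a bond of $\Gamma$. This part thus meets at most $n$ columns, and the row of $x$ contains a bond of $\Gamma$ within $n$ steps of $x$.

The dual of $\Gamma$ is a simple loop or a simple path between boundary points. At most $n3^n$ such cuts contain a given bond. There are therefore at most $Cn^33^n$ cuts to consider, with $C$ an absolute constant, and we may take $\delta(\eta)=C\sum_{n\ge1}n^3(3\eta)^n$. ∎

## Appendix B: Embedding in the square lattice

We prove Theorem 2. At large $\gamma_0$, long paths act as bonds with parameters of order one, while much smaller pieces of lattice act as rigid spins. All estimates below are uniform on the given compact sets as $\gamma_0\to\infty$.

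### 1. Rescaling

Put $k=\lfloor e^{2\gamma_0}/2\rfloor$ and $\psi(y)=\operatorname{artanh}\exp(-e^{-2y})$. Then

$$
\tanh(\gamma_0+y)^k\to\tanh\psi(y),
\tag{B1}
$$

uniformly for $y$ bounded below, including $y=\infty$. The function $\psi$ is an increasing homeomorphism from $\mathbb R$ to $(0,\infty)$. Hence the map

$$
\Psi(x,a)=\big(\psi(x),\ \psi(x+a)-\psi(x)\big)
$$

preserves admissibility.

Choose $\eta<1/32$ with $\delta(2\eta)\le\epsilon/4$. Let $G$ be the network of Proposition 6 for $\Psi(\mathcal F)$ and $\Psi(\mathcal P)$. It has a fixed number $n_G$ of bonds, independent of $k$. From now on $\gamma=\gamma_0+x$ and $\beta_p=\gamma+a$, so $e^{-2\beta_p}\le e^{-2\gamma}=O(1/k)$.

### 2. Drawing the network

Draw $G$ recursively in a rectangle whose left and right sides represent the terminals. For a series composition, split the rectangle in half by a vertical segment representing the common vertex. For a parallel composition, draw the two parts in the top and bottom thirds.

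The vertices become disjoint vertical segments. Each bond receives its own rectangle, whose left and right sides lie on the segments of its endpoints.

Magnify the drawing by a factor of order $\sqrt k$, so that all corners are lattice points and all rectangles have sides at least $3\sqrt k$. Thicken each vertex segment to a *block* of $n_G+1$ columns, keeping all lattice bonds inside the block.

In the rectangle of each bond $e$, join the two blocks by a meandering self-avoiding path of length $k_e=k+O(\sqrt k)$. Choose the endpoints of all these paths in distinct rows.

The resulting *core* lies in a square $[0,h]^2$ with $h=O(\sqrt k)$. Its terminals are the sites $(0,0)$ and $(h,0)$ of the two outer blocks.

### 3. The core reproduces $G$

Summing over the interior of path $e$ gives a coupling $\pm\kappa_e$, with $\tanh\kappa_e=(\tanh\beta_p)^{k_e}$. The signs are independent and have means $(\tanh\gamma)^{k_e}\to\tanh\psi(x)$.

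Put $\lambda_e=-k_e\ln\tanh\beta_p\ge2k_ee^{-2\beta_p}$. Since $e^{2\kappa_e}=\coth(\lambda_e/2)\le1+2/\lambda_e$,

$$
e^{-2(\beta_p-\kappa_e)}\le e^{-2\beta_p}+1/k_e\le C/k .
\tag{B2}
$$

The blocks contain $O(\sqrt k)$ bonds, so all of them are ferromagnetic with probability $1-O(k^{-1/2})$. Assume this event.

Given a configuration of the block spins, let $U$ be its set of broken block bonds. Reset each block to the majority spin among its path endpoints, breaking ties by a fixed rule. Suppose this changes $j$ endpoints in total.

We claim that $j\le|U|$. Pair each minority endpoint with a different majority endpoint of the same block. Join each pair along its two rows and a column reserved for that pair. These routes share no bond, and each contains a broken bond, which proves the claim.

By Eq. (B2), the ratio of the original weight to the reset weight is at most

$$
e^{-2\beta_p|U|+2j\max_e\kappa_e}\le(C/k)^{|U|}.
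$$

The set $U$ determines the configuration up to one sign per block, and there are at most $n_G+1$ blocks. The total thermal probability of $U\neq\emptyset$ is therefore at most

$$
2^{n_G+1}\big\{(1+C/k)^{O(\sqrt k)}-1\big\}=O(k^{-1/2}).
$$

The configurations with $U=\emptyset$ form exactly the network $G$ with couplings $\pm\kappa_e$.

Finally, define $\kappa$ by $\tanh\kappa=(\tanh\beta_p)^k$. We have $|d\kappa_e/d\ln\lambda_e|=\lambda_e/(2\sinh\lambda_e)\le1/2$, so $|\kappa_e-\kappa|\le\frac12|\ln(k_e/k)|\to0$. The derivative of $t$ with respect to any coupling is a covariance of two signs and has modulus at most one. We may therefore replace every $\kappa_e$ by $\kappa$ with vanishing error.

Together with Eq. (B1), this shows that for every continuous function $\varphi$ on $[-1,1]$,

$$
\mathbb E_{(\gamma_0+x,a)}\,\varphi(t_{\rm core})-\mathbb E_{\Psi(x,a)}\,\varphi(t_G)\to0,
\tag{B3}
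$$

uniformly up to $a=\infty$. On $\mathcal F$, reversing one terminal block shows in addition that $|K_{\rm core}|\le\sum_e\kappa_e\le D'$, with $D'$ independent of $k$.

### 4. The lattice

Put $\ell=\lfloor k^{2/3}\rfloor$ and place the nodes at $\ell\mathbb Z^2$. In each cell, keep only the following.

- A horizontal link, consisting of a core in $[2h,3h]\times[0,h]$ and straight leads from its terminals to the nodes $(0,0)$ and $(\ell,0)$.
- A vertical link, which is the mirror image of the horizontal link in the diagonal.
- The full *patch* $[h+1,\ell-1]^2$.
- A straight connector from the lead site $y=(h+1,0)$ to the patch corner $(h+1,h+1)$.

This graph is connected and periodic. The patches alone contain a fraction $1-O(h/\ell)\to1$ of the sites and bonds of the square lattice, which proves property 1.

Each patch hangs from a single site and does not affect the couplings between nodes. The leads have $O(\ell)=o(k)$ bonds. They multiply $t_{\rm core}$ by a factor that has modulus at most one and tends to one in probability. Hence Eq. (B3) and the bound $D'$ also hold for the links.

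For large $\gamma_0$, the link couplings therefore satisfy $\mathbb E|t|\le2\eta$ on the shifted set $\mathcal P$, and $\mathbb Ee^{-sK}\le2\eta$ on the shifted set $\mathcal F$. Property 3 follows as in Sec. III D.

It remains to prove property 2. On the shifted set $\mathcal F$, Lemma 1(b) shows that any two nodes disagree with probability at most $\epsilon/4$. Each patch spin agrees with the node of its cell with probability tending to one, by the following three steps.

1. The spin agrees with the patch corner. Apply Lemma 1(b) to the patch with $s=\gamma/\beta_p$, for which $\mathbb Ee^{-s\beta_p\tau}=1/\cosh\gamma\to0$.
2. The corner agrees with $y$. Their averaged correlation is $(\tanh\beta_p\tanh\gamma)^{h+1}\to1$.
3. The site $y$ agrees with the node. The coupling $K_1$ between them tends to $+\infty$ in probability, while the rest of the link has coupling at most $D'$ in modulus. Given the node spins, the disagreement probability is at most $e^{-2K_1+2D'}$.

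Thus $C_{ij}\ge1-\epsilon/2-o(1)$ for all patch sites $i,j$, uniformly in $L$. These sites form a fraction $1-o(1)$ of the graph, so $M\ge1-\epsilon$ for large $\gamma_0$. ∎
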